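\documentclass[a4paper]{article}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{center}
\LARGE
\textbf{Three large conjugacy classes cover the alternating group: a short proof}
\bigskip\bigskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{minipage}{110mm}
\small
\textbf{Abstract.} Dona \cite{Don25} showed that $G=\Alt(n)$ is the product of any three of its conjugacy classes of size at least $|G|^{1-\delta}$, provided that $\delta$ is small and $n$ is large. We give a short, elementary and self-contained proof, valid for every $\delta<\frac{1}{42}$.

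We group most of the $n$ points into triples and solve the equation $c_{1}c_{2}=c_{3}$ only on the points that are left over. The error is an even permutation of the triples, hence a commutator, and a single identity removes it.
\medskip
\end{minipage}
\medskip

\section{Introduction}

Dona answered a question of Garonzi and Mar\'oti \cite{GM21}, recorded as Problem 20.23 of the Kourovka Notebook \cite{KM22}, with the following theorem.

\begin{theorem}[\cite{Don25}, Thm.~1.2]\label{th:dona}
For some absolute $\delta>0$ and all sufficiently large $n$, the group $G=\Alt(n)$ equals $C_{1}C_{2}C_{3}$ whenever $C_{1},C_{2},C_{3}$ are conjugacy classes of $G$ of size at least $|G|^{1-\delta}$.
\end{theorem}

His proof passes through seven successive reductions and also uses a theorem of Dvir \cite{Dvi85}. We give a proof with one reduction, relying only on textbook facts about permutations. It yields an explicit $\delta$ and allows the third factor to be any large set. A subset of $G$ is \textit{normal} if it is a union of conjugacy classes.

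\begin{theorem}\label{th:main}
Let $0<\delta<\frac{1}{42}$, and let $n$ be large enough in terms of $\delta$. Let $S_{1},S_{2},S_{3}$ be subsets of $G=\Alt(n)$ of size at least $|G|^{1-\delta}$, with $S_{1}$ and $S_{2}$ normal. Then $S_{1}S_{2}S_{3}=G$.
\end{theorem}

Theorem~\ref{th:dona} is a special case. As in \cite{Don25}, the work lies in a statement about products of two classes. Throughout, fixed points count as cycles.

\begin{theorem}\label{th:main2}
Let $k\geq 1$ and $n\geq 42k+14$ be integers. If $C_{1},C_{2},C_{3}$ are conjugacy classes of $\Alt(n)$ whose elements have at most $k$ cycles, then $C_{1}C_{2}\supseteq C_{3}$.
\end{theorem}

Large classes have few cycles (Lemma~\ref{le:count}), so this also recovers \cite[Thm.~1.4]{Don25}.

\subsection{Relation to earlier work}

We discuss only the results closest to ours, and refer to \cite[\S 1.1]{Don25} for a wider survey. None of them is used in our proofs.
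\smallskip

\textit{Three or four classes.} Four classes of size at least $|G|^{\frac{1}{2}+\varepsilon}$ cover $G=\Alt(n)$ for $n$ large, by \cite[Thm.~1.1]{GM21}. For three classes, the only earlier proof we know is that of \cite{Don25}. It writes the three cycle types one above the other, cuts them into small problems, and glues the solutions back together. Short cycles, nearby ends of cycles, the parity of each small problem, and classes that split in $\Alt(n)$ all need separate treatment there. We keep two ideas from that paper. One is to deduce the covering theorem from a statement like Theorem~\ref{th:main2}. The other is to lengthen the cycles in an equation $g_{1}g_{2}=g_{3}$ by multiplying $g_{1}$ on the left and $g_{2}$ on the right by cycles through new points \cite[\S 6]{Don25}.
\smallskip

\textit{Two classes.} Keller, Lifshitz, Marmor and Sheinfeld \cite{KLMS26} proved that $C^{2}\supseteq G\setminus\{e\}$ for every class with $|C|\geq|G|^{1-\delta}$, for $\delta$ small and $n$ large. They use Dona's work to reach the elements with few cycles, and remark that hypercontractivity could do this too, with more technical effort. Like us, they first solve the equation on a subset of the points; they then complete the solution analytically.
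\smallskip

\textit{Branched coverings.} Finding a transitive triple of permutations with given cycle types and product $e$ is the three-point case of the Hurwitz existence problem \cite{EKS84}. For $n$ prime it was recently solved by Song, Wen and Zhang \cite{SWZ26}, by lifting coverings from positive characteristic. The closest relative of our argument is a theorem of Pervova and Petronio \cite[Thm.~1.7]{PP06}, who compose two coverings to settle the case where all cycle lengths are divisible by one odd number $p\geq 3$. For $p=3$ the intermediate surface is a torus, over which the problem is solvable because even permutations are commutators (see \cite[Thm.~4]{Hus62}). When $Y=\emptyset$, the construction in our Proposition~\ref{pr:reduction} is this composition written in terms of permutations. What we add is that it tolerates a set $Y$ of points outside the triples, which removes the divisibility condition, and that it can be made to respect classes of $\Alt(n)$.

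\subsection{Remarks on the exponent and on constructibility}

\textit{The exponent.} We have not tried to optimize $\frac{1}{42}$, but no $\delta>\frac{1}{3}$ is possible in Theorem~\ref{th:dona}. For large $n$ divisible by $6$, take classes $C_{1},C_{2},C_{3}$ of cycle types
\[
\left(\tfrac{2n}{3}-3,\,1^{n/3+3}\right),\qquad (3^{n/3}),\qquad (4^{n/6},2^{n/6}).
\]
Each has size $|G|^{2/3+o(1)}$. Suppose that $c_{1}c_{2}c_{3}=e$ with $c_{i}\in C_{i}$. The triple is transitive, since on an orbit missing the long cycle of $c_{1}$ we would have $c_{2}=c_{3}^{-1}$. A transitive triple with product $e$ has at most $n+2$ cycles in total \cite{Ree71}, while ours has $n+4$. Hence $e\notin C_{1}C_{2}C_{3}$.
\smallskip

\textit{Constructibility.} Every step in the proof of Theorem~\ref{th:main2} is explicit. The passage to Theorem~\ref{th:main} selects one element of $S_{3}$ by counting, and the count shows that a random element works with probability tending to $1$.

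\subsection{Idea of the proof of Thm.~\ref{th:main2}: a small example}

Consider the test problem of \cite[\S 1.3]{Don25}: in $\Sym(10)$, find $c_{1}$ of type $(6,4)$ and a $10$-cycle $c_{2}$ such that $c_{1}c_{2}$ is a $10$-cycle. Products are read from left to right.

We work first with four points. The ``heavy'' points $1,2,3$ stand for three points each, and the ``light'' point $y$ stands for itself. Counted with these weights,
\[
g_{1}=(y\ 1)(2\ 3),\qquad g_{2}=(y\ 1\ 2\ 3),\qquad g_{3}=(y\ 2\ 3\ 1)
\]
have the desired types. The product $g_{1}g_{2}=(y\ 2)$ differs from $g_{3}$, but the two agree at $y$. The error $g_{3}(g_{1}g_{2})^{-1}=(1\ 2\ 3)$ is the commutator of $(1\ 2)$ and $(2\ 3)$.

Now expand each heavy point $z$ to $z\ z'\ z''$ in $g_{1}$, and to $z'\ z''\ z$ in $g_{2}$. In the first permutation only, relabel the new points by $(1'\ 2')$ and $(2''\ 3'')$, which are copies of the two entries of the commutator. The result is
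\begin{align*}
c_{1} & =(y\ 1\ 2'\ 1'')(2\ 1'\ 3''\ 3\ 3'\ 2''), \\
c_{2} & =(y\ 1'\ 1''\ 1\ 2'\ 2''\ 2\ 3'\ 3''\ 3), \\
c_{1}c_{2} & =(y\ 2'\ 1\ 2''\ 3'\ 2\ 1''\ 1'\ 3\ 3''),
\end{align*}
which solves the problem.

In \S\ref{se:reduction} we show that this always works, so that $g_{1}g_{2}=g_{3}$ needs to hold only at the light points. In \S\ref{se:solutions} we arrange that it does. This is easy because a permutation with few cycles needs few light points.

\section{Preliminaries}\label{se:prelim}

We write $x^{g}$ for the image of a point $x$ under $g$, and $g^{h}=h^{-1}gh$ for conjugation. A permutation of a set is regarded as a permutation of any larger set, fixing the additional points.

Our first lemma says that every large set contains an element with few cycles. For conjugacy classes this is \cite[Lemma~2.3]{GM21}.

\begin{lemma}\label{le:count}
Let $0<\delta<\varepsilon$, and let $n$ be large enough in terms of $\delta,\varepsilon$. Every subset of $G=\Alt(n)$ of size at least $|G|^{1-\delta}$ contains an element with at most $\varepsilon n$ cycles.
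\end{lemma}

\begin{proof}
Let $c(g)$ be the number of cycles of $g$. Evaluating the standard identity $\sum_{g\in\Sym(n)}x^{c(g)}=x(x+1)\cdots(x+n-1)$ at $x=n$ gives
\[
\sum_{g\in\Sym(n)}n^{c(g)}=n!\binom{2n-1}{n}\leq 4^{n}|G|.
\]
So at most $4^{n}n^{-\varepsilon n}|G|$ permutations have more than $\varepsilon n$ cycles. For $n$ large we have $4^{n}n^{-\varepsilon n}<n^{-\delta n}\leq|G|^{-\delta}$.
\end{proof}

It is classical that even permutations are commutators \cite{Ore51}. To handle the classes that split in $\Alt(n)$, we also prescribe the signs of the two entries. For large sets this follows from \cite[Cor.~2.1]{Ber72}, but a direct proof is short.

\begin{lemma}\label{le:comm}
Let $Z$ be a finite set with $|Z|\geq 6$, and let $\gamma\in\Alt(Z)$. Then $\gamma=\pi\rho\pi^{-1}\rho^{-1}$ for some $\pi,\rho\in\Sym(Z)$, whose signs can be prescribed arbitrarily.
\end{lemma}

\begin{proof}
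The cycle $i\mapsto i+1$ on $\mathbb{Z}/\ell\mathbb{Z}$ equals both $r_{0}r_{1}$ and $r_{1}r_{2}$, where $r_{j}$ is the reflection $i\mapsto j-i$. If $\ell$ is odd, each $r_{j}$ has one fixed point. If $\ell$ is even, $r_{0}$ and $r_{2}$ have two and $r_{1}$ has none. The number of even-length cycles of $\gamma$ is even. Use the first factorization on half of them, and the second on all the remaining cycles of $\gamma$. This gives $\gamma=ab$, where $a^{2}=b^{2}=e$ and $a,b$ have equally many fixed points, hence the same cycle type.

If $a$ and $b$ fix the same points, take any $u\in Z$ and any $v\notin\{u,u^{a},u^{b}\}$. Otherwise, take $u$ fixed only by $a$ and $v$ fixed only by $b$. Either way $u,v$ lie in two different cycles of $a$, and in two different cycles of $b$ with the same pair of lengths. Multiplying by $\tau=(u\ v)$ merges these cycles, so $a\tau$ and $\tau b$ also have the same cycle type.

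Of the two factorizations $\gamma=ab=(a\tau)(\tau b)$, choose the one whose first factor $\pi$ has the prescribed sign. Its second factor is $\rho\pi^{-1}\rho^{-1}$ for some $\rho\in\Sym(Z)$. All cycles of $\pi$ have length at most $2$, except possibly one of length at most $4$. As $|Z|\geq 6$, it follows that $\pi$ has a $2$-cycle or two fixed points, and so commutes with a transposition $\kappa$. One of $\rho$ and $\rho\kappa$ has the prescribed sign, and both give the same commutator.
\end{proof}

\section{Proof that Thm.~\ref{th:main2} implies Thm.~\ref{th:main}}

Fix $\varepsilon$ with $\delta<\varepsilon<\frac{1}{42}$ and put $k=\lfloor\varepsilon n\rfloor$. For $n$ large we have $k\geq 1$ and $n\geq 42k+14$. Let $g\in G$, and apply Lemma~\ref{le:count} to the three sets $S_{1}$, $S_{2}$ and $gS_{3}^{-1}$. Since the first two are normal, we find classes $C_{1}\subseteq S_{1}$ and $C_{2}\subseteq S_{2}$ whose elements have at most $k$ cycles. We also find $s\in S_{3}$ such that $gs^{-1}$ has at most $k$ cycles. Theorem~\ref{th:main2} gives $gs^{-1}\in C_{1}C_{2}$, and so $g\in S_{1}S_{2}S_{3}$. \qed

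\section{Notation}\label{se:notation}

It remains to prove Theorem~\ref{th:main2}. Let $X=Y\sqcup Z$ be a set with
\[
|Y|+3|Z|=n.
\]
The points of $Y$ are \textit{light} and have weight $1$. The points of $Z$ are \textit{heavy} and have weight $3$. The \textit{weighted type} of $g\in\Sym(X)$ is the partition of $n$ formed by the total weights of the cycles of $g$.

Take two further copies $Z'=\{z'\mid z\in Z\}$ and $Z''=\{z''\mid z\in Z\}$ of $Z$, and set
\[
\Omega=X\sqcup Z'\sqcup Z'',\qquad t=\prod_{z\in Z}(z\ z'\ z'')\in\Alt(\Omega),
\]
so that $|\Omega|=n$. For $\sigma\in\Sym(Z)$, let $\sigma'\in\Sym(Z')$ and $\sigma''\in\Sym(Z'')$ be the copies of $\sigma$. They commute with every element of $\Sym(X)$.

\begin{remark}\label{re:expand}
For $g\in\Sym(X)$, the cycle type of each of $tg,\ gt,\ t^{-1}g\in\Sym(\Omega)$ is the weighted type of $g$. Indeed, the cycles of $tg$ arise from those of $g$ on replacing each heavy point $z$ by $z\ z'\ z''$. For $t^{-1}g$ we replace it by $z\ z''\ z'$, and $gt$ is conjugate to $tg$.
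\end{remark}

\section{Reduction: only the light points matter}\label{se:reduction}

\begin{proposition}\label{pr:reduction}
Suppose that $|Z|\geq 6$. For $i=1,2,3$, let $C_{i}$ be a conjugacy class of $\Alt(n)$, and let $g_{i}\in\Sym(X)$ have weighted type equal to the cycle type of $C_{i}$. If
\begin{equation}\label{eq:light}
y^{g_{1}g_{2}}=y^{g_{3}}\qquad\text{for all }y\in Y,
\end{equation}
then $C_{1}C_{2}\supseteq C_{3}$.
\end{proposition}

\begin{proof}
By Remark~\ref{re:expand}, the permutations $tg_{1}$, $g_{2}t$, $t^{-1}g_{3}$ have the cycle types of $C_{1},C_{2},C_{3}$. Identify $\Omega$ with $\{1,\ldots,n\}$ in such a way that $g_{2}t\in C_{2}$. Some $\Sym(\Omega)$-conjugate of $tg_{1}$ lies in $C_{1}$, and some $\Sym(\Omega)$-conjugate of $t^{-1}g_{3}$ lies in $C_{3}$. Hence there are signs $\epsilon_{1},\epsilon_{3}$ such that, for all $p,q\in\Sym(\Omega)$,
\begin{equation}\label{eq:signs}
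(tg_{1})^{p}\in C_{1}\ \text{ if }\sgn p=\epsilon_{1},\qquad (t^{-1}g_{3})^{q}\in C_{3}\ \text{ if }\sgn q=\epsilon_{3}.
\end{equation}

Let $\gamma=g_{3}(g_{1}g_{2})^{-1}$. It fixes $Y$ pointwise by \eqref{eq:light}. The $g_{i}$ are even, because $t$ and the elements of the $C_{i}$ are, so $\gamma\in\Alt(Z)$. Use Lemma~\ref{le:comm} to write $\gamma=\pi\rho\pi^{-1}\rho^{-1}$ with $\sgn\pi=\epsilon_{3}$ and $\sgn\rho=\epsilon_{1}\epsilon_{3}$, and put
\[
p=(\pi^{-1})'\,\rho'',\qquad q=(\pi\rho\pi^{-1})'\,(\pi\rho)''.
\]
Then $\sgn p=\epsilon_{1}$ and $\sgn q=\epsilon_{3}$. We claim that
\begin{equation}\label{eq:key}
t\,t^{p}=(t^{-1}\gamma)^{q}.
\end{equation}
Both sides fix $Y$ pointwise. The nontrivial cycles of $t^{p}$ are $\bigl(z\ \,(z^{\pi^{-1}})'\ \,(z^{\rho})''\bigr)$ for $z\in Z$, so for every $w\in Z$ the product $t\,t^{p}$ sends
\[
w\mapsto(w^{\pi\rho})'',\qquad w''\mapsto(w^{\pi^{-1}})',\qquad w'\mapsto w^{\rho^{-1}}.
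\]
In other words, the left side of \eqref{eq:key} acts by
\begin{equation}\label{eq:chain}
z\ \mapsto\ (z^{\pi\rho})''\ \mapsto\ (z^{\pi\rho\pi^{-1}})'\ \mapsto\ z^{\gamma}\qquad(z\in Z).
\end{equation}
On the other hand $t^{-1}\gamma$ acts by $z\mapsto z''\mapsto z'\mapsto z^{\gamma}$, and applying $q$ to each term of this chain gives \eqref{eq:chain}. This proves \eqref{eq:key}.

Recall that $p$ and $q$ commute with $\Sym(X)$. Take $c_{1}=(tg_{1})^{p}=t^{p}g_{1}\in C_{1}$ and $c_{2}=g_{2}t\in C_{2}$. By \eqref{eq:key} and \eqref{eq:signs},
\[
t\,c_{1}c_{2}\,t^{-1}=t\,t^{p}g_{1}g_{2}=(t^{-1}\gamma)^{q}g_{1}g_{2}=(t^{-1}\gamma g_{1}g_{2})^{q}=(t^{-1}g_{3})^{q}\in C_{3}.
\]
Since $t$ is even, $c_{1}c_{2}\in C_{3}$. The normal set $C_{1}C_{2}$ thus meets $C_{3}$, and therefore contains it.
\end{proof}

\section{Solutions on the light points}\label{se:solutions}

We now construct $g_{1},g_{2},g_{3}$ satisfying \eqref{eq:light}. Heavy points can be relabelled freely, so the only possible obstruction comes from light points with light images. We keep these apart for the three permutations. Say that $g\in\Sym(X)$ is \textit{confined to} $T\subseteq Y$ if, whenever $y$ and $y^{g}$ are both light, both belong to $T$.

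\begin{lemma}\label{le:model}
Suppose that $|Z|\geq|Y|+3k$, and let $T\subseteq Y$ have size $2k$. Every partition of $n$ with at most $k$ parts is the weighted type of some $g\in\Sym(X)$ confined to $T$.
\end{lemma}

\begin{proof}
Write the $j$-th part as $3h_{j}+l_{j}$ with $0\leq l_{j}\leq 2$. Then $\sum l_{j}\leq 2k\leq|Y|$ and $\sum l_{j}\equiv n\equiv|Y|\pmod 3$. As long as $\sum l_{j}<|Y|$ we have $\sum h_{j}>|Z|$, so $\sum(h_{j}-l_{j})>3k$ and some $j$ has $h_{j}-l_{j}\geq 4$. Replace that pair $(h_{j},l_{j})$ by $(h_{j}-1,l_{j}+3)$; the part is unchanged, and the new pair has $l_{j}\leq h_{j}$. Repeating this, we reach $\sum l_{j}=|Y|$ and $\sum h_{j}=|Z|$, with $l_{j}\leq 2$ whenever $l_{j}>h_{j}$.

Form the $j$-th cycle of $g$ from $h_{j}$ heavy and $l_{j}$ light points. The cycles with $l_{j}>h_{j}$ need at most $2k$ light points in total, and we take these from $T$. Arrange every other cycle so that each light point is followed by a heavy one.
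\end{proof}

\begin{lemma}\label{le:match}
Suppose that $|Z|\geq 2|Y|$, and let $g_{1},g_{2},g_{3}\in\Sym(X)$ be confined to pairwise disjoint sets $T_{1},T_{2},T_{3}$. Then \eqref{eq:light} holds after replacing $g_{1}$ and $g_{3}$ by suitable conjugates under $\Sym(Z)$.
\end{lemma}

\begin{proof}
Let $Y_{i}=\{y\in Y\mid y^{g_{i}}\in Y\}$, so that $Y_{i}$ and its image under $g_{i}$ lie in $T_{i}$. Conjugating $g_{i}$ by $\sigma\in\Sym(Z)$ changes the image of each $y\in Y$ from $y^{g_{i}}$ to $y^{g_{i}\sigma}$. In this way we can turn the restriction of $g_{i}$ to $Y\setminus Y_{i}$ into any injection $Y\setminus Y_{i}\to Z$, without changing $g_{i}$ on $Y_{i}$.

Let $W=\{z\in Z\mid z^{g_{2}}\in Z\}$, and note that $|W|\geq|Z|-|Y|\geq|Y|$. For $y\in Y_{3}$ the point $y^{g_{3}}$ is light and lies outside $T_{2}$, so its preimage under $g_{2}$ lies in $Z\setminus W$. Since $Y_{3}\subseteq Y\setminus Y_{1}$, we can therefore conjugate $g_{1}$ so that
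\[
y^{g_{1}}=y^{g_{3}g_{2}^{-1}}\ \text{ for }y\in Y_{3},\qquad y^{g_{1}}\in W\ \text{ for }y\in Y\setminus(Y_{1}\cup Y_{3}).
\]
Now $g_{1}g_{2}$ agrees with $g_{3}$ on $Y_{3}$. It also maps every $y\in Y\setminus Y_{3}$ into $Z$: if $y\notin Y_{1}$ then $y^{g_{1}}\in W$, and if $y\in Y_{1}$ then $y^{g_{1}}$ is a light point outside $T_{2}$. So we can conjugate $g_{3}$ to agree with $g_{1}g_{2}$ on $Y\setminus Y_{3}$ as well.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{th:main2}]
Choose $|Y|\in\{6k,6k+1,6k+2\}$ congruent to $n$ modulo $3$, and let $|Z|=\frac{1}{3}(n-|Y|)$. Since $n\geq 42k+14\geq 7|Y|$, we have $|Z|\geq 2|Y|$. In particular $|Z|\geq|Y|+3k$ and $|Z|\geq 6$.

Take pairwise disjoint $T_{1},T_{2},T_{3}\subseteq Y$ of size $2k$. By Lemma~\ref{le:model} there is $g_{i}\in\Sym(X)$, confined to $T_{i}$, whose weighted type is the cycle type of $C_{i}$. Conjugation by $\Sym(Z)$ preserves weighted types, so by Lemma~\ref{le:match} we may assume \eqref{eq:light}. Proposition~\ref{pr:reduction} gives $C_{1}C_{2}\supseteq C_{3}$.
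\end{proof}

\begin{remark}
The inclusions $C_{i}\subseteq\Alt(n)$ were used only to show that $\gamma$ is even. Hence Theorem~\ref{th:main2} also holds for conjugacy classes of $\Sym(n)$ with $\sgn(C_{1})\sgn(C_{2})=\sgn(C_{3})$. This includes the form of Dona's result used in \cite{KLMS26}.
\end{remark}

\end{document}
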